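\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{cit}{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hb}{P_{\rm HB}}
\newcommand{\sw}{P_{\rm SW}}
\newcommand{\tsw}{\widetilde P_{\rm SW}}
\newcommand{\tsb}{\widetilde P_{\rm SB}}
\newcommand{\Dsw}{\mathcal{E}_{\rm SW}}
\newcommand{\Dsb}{\mathcal{E}_{\rm SB}}

\title{A short proof of rapid mixing of the\\ Swendsen--Wang dynamics in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ullrich's theorem that the Swendsen--Wang dynamics on the square lattice mixes rapidly for the Potts model away from the critical point, and for the Ising model also at that point. Given the spins, the bonds are independent, so every function of the bonds has a Fourier--Walsh expansion. In this expansion the comparison with the heat-bath dynamics comes down to the fact that an edge has at most two endvertices, and the comparison with the single-bond dynamics to the fact that a non-empty edge set has between $1$ and $|E|$ elements. We use the same heat-bath estimates as the original proof. The three original comparison theorems all come out with better constants.
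\end{abstract}

\section{Introduction and results}

The \emph{$q$-state Potts model} at inverse temperature $\beta$ on a graph $G=(V,E)$ gives a coloring $\sigma\in\{1,\dots,q\}^V$ the probability
\[
\pi(\sigma)\;\propto\;e^{\beta|E(\sigma)|},
\]
where $E(\sigma)$ is the set of monochromatic edges. We write $n=|V|$, $m=|E|$ and $p=1-e^{-\beta}$.

The \emph{heat-bath dynamics} $\hb$ resamples the color of one uniformly chosen vertex. The \emph{Swendsen--Wang dynamics} $\sw$ \cite{SW} keeps each monochromatic edge with probability $p$ and then recolors the resulting components independently and uniformly. Observed on the sets of kept edges, it is a Markov chain $\tsw$ for the \emph{random-cluster model}. The \emph{single-bond dynamics} $\tsb$ is the variant of $\tsw$ that renews only one edge per step. We measure the speed of a chain $P$ by its spectral gap $\lambda(P)$, and \emph{rapid mixing} means that $1/\lambda(P)$ is at most polynomial in $n$.

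Let $\Z_L^2$ be the nearest-neighbor graph on $\{1,\dots,L\}^2$, and let $\beta_c(q)=\log(1+\sqrt q)$. The main theorem of Ullrich \cite[Theorem~5.9]{U} says that on this graph
\begin{equation}\label{eq:U}
\lambda(\sw)\;\ge\;
\begin{cases}
c_\beta/n & \text{if }\beta<\beta_c(q),\\
c_\beta/(n^2\log n) & \text{if }\beta>\beta_c(q),\\
c'\,n^{-C} & \text{if }q=2\text{ and }\beta=\beta_c(2),
\end{cases}
\end{equation}
with positive constants that do not depend on $L$. He derives it from known estimates for $\hb$ by means of three comparison theorems. We keep this plan and replace the proofs: the first two comparisons are read off from a single Parseval identity, and the third follows from the second by planar duality.

\begin{cit}[Theorem~\ref{th:spin} (without a pinned vertex)]
On every graph of maximum degree $\Delta$,
\[
\lambda(\sw)\;\ge\;\tfrac13\,e^{-\beta\Delta}\,n\,\lambda(\hb).
\]
\end{cit}

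\begin{cit}[Theorem~\ref{th:bond}]
On every graph, $\lambda(\tsb)\le\lambda(\tsw)\le m\,\lambda(\tsb)$.
\end{cit}

\begin{cit}[Theorem~\ref{th:dual}]
On a connected planar graph, passing to the dual model changes $\lambda(\tsb)$ by a factor of at most $q$, and $\lambda(\tsw)$ by a factor of at most $qm$.
\end{cit}

These imply Theorems~3.1, 4.8 and~5.6 of \cite{U}, which have $q^{-1}(qe^{2\beta})^{-2\Delta}$ in place of $\frac13e^{-\beta\Delta}n$, and $8m\log m$ in place of $m$. On the square lattice they give \eqref{eq:U} in a stronger form.

\begin{cit}[Theorem~\ref{th:square} (Swendsen--Wang part)]
On $\Z_L^2$ the gap $\lambda(\sw)$ is at least $c_\beta$ for $\beta<\beta_c(q)$, at least $c_\beta/n$ for $\beta>\beta_c(q)$, and at least $c'n^{-C}$ for $q=2$ and $\beta=\beta_c(2)$.
\end{cit}

The contribution of this note is the proof. The orders of magnitude in Theorems~\ref{th:spin} and~\ref{th:square} are already known; see Section~\ref{sec:known}.

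\section{Detailed introduction}

Graphs are finite, have at least one edge, and may have loops and parallel edges. We write $E_v$ for the set of edges at the vertex $v$, so that $|E_v|$ is its degree. We assume $q\ge2$ and $0<\beta<\infty$. (If $q=1$, $\beta=0$ or $E=\varnothing$, one step of $\sw$ is an exact sample.)

\subsection{Spectral gap}

All our chains are two-component Gibbs samplers, as studied in \cite{LWK}. Let $X$ and $Y$ be random variables with finitely many values. From a state $x$, draw $y$ from the law of $Y$ given $X=x$, and then draw the next state from the law of $X$ given $Y=y$. Put $Kf=\E[f(X)\mid Y]$. Its adjoint is $K^*h=\E[h(Y)\mid X]$, and the chain has transition operator $P=K^*K$. Thus $P$ is reversible with non-negative spectrum, and its Dirichlet form and spectral gap are
\begin{equation}\label{eq:gap}
\mathcal E(f)=\langle f,(I-P)f\rangle=\E\bigl(f(X)-\E[f(X)\mid Y]\bigr)^2,
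\qquad
\lambda(P)=\min_{f\text{ non-constant}}\frac{\mathcal E(f)}{\Var f(X)} .
\end{equation}
Here and below $\E(\cdots)^2$ is the mean of the square. Exchanging $X$ and $Y$ gives $KK^*$, which has the same non-zero eigenvalues as $K^*K$ and hence the same gap.

\subsection{The models}

Let $(\sigma,A)$ have the Edwards--Sokal distribution \cite{ES}, which is proportional to
\[
\Bigl(\frac p{1-p}\Bigr)^{|A|}\,\ind\bigl(A\subset E(\sigma)\bigr).
\]
Summing over $A$ shows that $\sigma$ has law $\pi$. Summing over $\sigma$ shows that $A$ has the random-cluster law
\[
\mu(A)\;\propto\;\Bigl(\frac p{1-p}\Bigr)^{|A|}q^{c(A)},
\]
where $c(A)$ counts the components of $(V,A)$. The conditional laws are as follows.
\begin{itemize}
\item[(E1)] Given $\sigma$, the set $A$ contains each edge of $E(\sigma)$ independently with probability $p$, and no other edge.
\item[(E2)] Given $A$, the components of $(V,A)$ have independent uniform colors.
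\end{itemize}

\subsection{The dynamics}

Let $v\in V$ and $e\in E$ be uniform and independent of $(\sigma,A)$, and let $\sigma_{-v}$ denote the colors off $v$. The four chains correspond to the following pairs.
\[
\begin{array}{c|cccc}
 & \hb & \sw & \tsw & \tsb\\ \hline
X & \sigma & \sigma & A & A\\
Y & (v,\sigma_{-v}) & A & \sigma & (e,\sigma,A\setminus e)
\end{array}
\]
All four are irreducible, and $\lambda(\sw)=\lambda(\tsw)$ by the exchange property. By (E1) and (E2), a step of $\tsb$ from $A$ changes at most the chosen edge $e$, and the new state contains $e$ with probability
\begin{equation}\label{eq:SB}
p\quad\text{if the endvertices of $e$ are connected in $A$},\qquad p/q\quad\text{otherwise}.
\end{equation}
This is the definition of $\tsb$ in \cite{U}. We write $\Dsw$ and $\Dsb$ for the Dirichlet forms of $\tsw$ and $\tsb$.

The dual of $\Z_L^2$ has one vertex of large degree, so we allow one vertex to be pinned. Let $W\subsetneq V$ with $|W|\le1$, and let $\hb^W$ be the heat-bath dynamics on $V\setminus W$ for $\pi$ conditioned on $\sigma\equiv1$ on $W$. Put $\gamma_W=|V\setminus W|\,\lambda(\hb^W)$, so that $\gamma_\varnothing=n\lambda(\hb)$. By \eqref{eq:gap}, under the conditioned measure,
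\begin{equation}\label{eq:HB}
\gamma_W\Var f\;\le\;\sum_{v\notin W}\E\bigl(f-\E[f\mid\sigma_{-v}]\bigr)^2
\qquad\text{for all }f=f(\sigma).
\end{equation}
Taking for $f$ a non-constant function of one unpinned spin shows that $\gamma_W\le1$.

\subsection{A common representation}

For a function $g=g(A)$ and a set $F\subset E$ define
\[
g_F\;=\;\E[\,g\mid\sigma,\,A\cap F\,].
\]
In particular $g_E=g$ and $g_\varnothing=\E[g\mid\sigma]$.

\begin{lemma}\label{lem:parseval}
Let $(\sigma,A)$ have any law that satisfies {\rm(E1)}. For every $g$ there are numbers $a(S)\ge0$, $S\subset E$, such that
\[
\E(g_F-g_{F'})^2\;=\;\sum_{S\subset F,\ S\not\subset F'}a(S)
\qquad\text{whenever }F'\subset F\subset E .
\]
\end{lemma}

\begin{proof}
Fix $\sigma$. By (E1), the functions
\[
\chi_S(A)=\prod_{e\in S}\frac{\ind(e\in A)-p}{\sqrt{p(1-p)}},\qquad S\subset E(\sigma),
\]
form an orthonormal basis for the conditional law of $A$. Expand $g=\sum_S\hat g_\sigma(S)\chi_S$, and set $\hat g_\sigma(S)=0$ for $S\not\subset E(\sigma)$. Conditioning on $A\cap F$ leaves $\chi_S$ unchanged if $S\subset F$. Otherwise it gives $0$, because $\chi_S$ then has an independent centered factor. So $g_F-g_{F'}$ consists of the terms with $S\subset F$ and $S\not\subset F'$. Apply Parseval's identity, average over $\sigma$, and take $a(S)=\E[\hat g_\sigma(S)^2]$.
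\end{proof}

For $F=E$ and $F'=\varnothing$, the lemma and \eqref{eq:gap} give
\begin{equation}\label{eq:DSW}
\Dsw(g)\;=\;\E(g-g_\varnothing)^2\;=\;\sum_{S\ne\varnothing}a(S).
\end{equation}

\subsection{Known results}\label{sec:known}

We import the same estimates as \cite{U}. They concern only the single-spin dynamics, and only $\beta\le\beta_c(q)$. Let $\gamma^{\rm free}_L(\beta)$ be $L^2$ times the spectral gap of $\hb$ on $\Z_L^2$. Let $\gamma^1_L(\beta)$ be the same quantity under the boundary condition that gives color $1$ to all sites of $\Z^2$ outside the square. These are the gaps of the continuous-time dynamics with rate one per site.

\begin{theorem}[\cite{MOS,A,BDC,LS}]\label{th:input}\leavevmode
\begin{itemize}
\item[\rm(i)] If $\beta<\beta_c(q)$, then $\inf_L\gamma_L^{\rm free}(\beta)>0$ and $\inf_L\gamma_L^1(\beta)>0$.
\item[\rm(ii)] If $q=2$, then $\gamma_L^{\rm free}(\beta_c(2))\ge cL^{-C}$ for all $L$, with absolute constants $c>0$ and $C<\infty$.
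\end{itemize}
\end{theorem}

Part (i) is the theorem of Martinelli, Olivieri and Schonmann \cite[Theorem~3.2]{MOS}. Its weak mixing hypothesis holds for all $\beta<\beta_c(q)$ by Alexander \cite{A} and Beffara and Duminil-Copin \cite{BDC}; see \cite[Section~2]{BCSV} for a statement of the resulting strong spatial mixing that includes free boundaries. Part (ii) is due to Lubetzky and Sly \cite[Theorem~4.2]{LS}.

Nothing else in this subsection is used below. Ullrich compares $\sw$ entry by entry with the product $\hb\sw\hb$, using estimates for subgraphs, and repeats the argument with a pinned vertex. He treats $\tsb$ with norm inequalities for powers of operators and a coupon collector bound. Three ideas used here are his: realizing $\tsb$ on the Edwards--Sokal space, using it as the bridge to the dual model, and pinning the outer face.

Later work sharpened \eqref{eq:U} with more machinery. Blanca, Caputo, Sinclair and Vigoda \cite{BCSV} obtained a constant gap for $\beta<\beta_c(q)$ through tiled block dynamics and a chain that recolors only isolated vertices. Isolated vertices are also the key to Section~\ref{sec:spin}. For $\beta>\beta_c(q)$, Blanca and Sinclair \cite{BS} analyzed local random-cluster dynamics by coupling. Blanca, Caputo, Parisi, Sinclair and Vigoda \cite{BCPSV} reached the order $1/n$ in that regime, even for the log-Sobolev constant, by passing from an even/odd to a spin/edge factorization of entropy. They too exploit the product structure (E1). For $q=2$, Guo and Jerrum \cite{GJ} proved polynomial mixing on all graphs by canonical paths.

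Recently Blanca, Gheissari, Park and Zhang \cite{BGPZ} proved $\lambda(\sw)\ge c\,n\,\lambda(\hb)$ on graphs of bounded degree, as conjectured in \cite[Remark~3.2]{U}, together with an entropy analogue. Up to the explicit constant, the case $W=\varnothing$ of Theorem~\ref{th:spin} is their result. We have not examined their proof and claim no priority for that step.

Lemma~\ref{lem:parseval} is the classical Fourier--Walsh, or Hoeffding, decomposition. The two counts that we apply to it are the usual proofs of the variance drop lemma \cite{MB} and of the Efron--Stein inequality \cite{EfS}.

\section{Comparison with single-spin dynamics}\label{sec:spin}

\begin{theorem}\label{th:spin}
Let $W\subsetneq V$ with $|W|\le1$, and suppose that $|E_v|\le\Delta$ for all $v\notin W$. Then
\[
\lambda(\sw)\;=\;\lambda(\tsw)\;\ge\;\tfrac13\,e^{-\beta\Delta}\,\gamma_W .
\]
\end{theorem}

\begin{proof}
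Fix $g=g(A)$ and put $f=g_\varnothing$, which by (E1) depends only on $E(\sigma)$. By the symmetry of the colors, the color of any single vertex is independent of the pair $(E(\sigma),A)$. Conditioning on $\sigma\equiv1$ on $W$ therefore preserves $\Var g$ and $\Dsw(g)=\E(g-f)^2$. It also preserves (E1). We work under this conditioning.

For $v\notin W$ let
\[
h_v(\sigma)\;=\;\E[\,g\mid\sigma,\ A\cap E_v=\varnothing\,].
\]
By (E1) this is the mean of $g$ under percolation with parameter $p$ on $E(\sigma)\setminus E_v$, so it is a function of $\sigma_{-v}$ alone. On the event $A\cap E_v=\varnothing$ we have $g_{E_v}=h_v$, and given $\sigma$ this event has probability at least $(1-p)^\Delta=e^{-\beta\Delta}$. Since $\E[f\mid\sigma_{-v}]$ is the best $L_2$-approximation of $f$ by a function of $\sigma_{-v}$, we get
\[
\E\bigl(f-\E[f\mid\sigma_{-v}]\bigr)^2
\;\le\;\E(h_v-f)^2
\;\le\;e^{\beta\Delta}\,\E(g_{E_v}-f)^2
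\;=\;e^{\beta\Delta}\sum_{\varnothing\ne S\subset E_v}a(S),
\]
where the last step is Lemma~\ref{lem:parseval}. An edge has at most two endvertices, so a non-empty $S$ is contained in at most two of the sets $E_v$. Summing over $v\notin W$ and using \eqref{eq:HB} and \eqref{eq:DSW} gives
\[
\gamma_W\Var f\;\le\;2e^{\beta\Delta}\,\Dsw(g).
\]
By the law of total variance and $\gamma_W\le1$,
\[
\gamma_W\Var g\;=\;\gamma_W\,\Dsw(g)+\gamma_W\Var f\;\le\;3e^{\beta\Delta}\,\Dsw(g).
\]
The claim follows from \eqref{eq:gap}.
\end{proof}

\section{Comparison with single-bond dynamics}\label{sec:bond}

\begin{theorem}\label{th:bond}
On every graph with $m$ edges,
\[
\lambda(\tsb)\;\le\;\lambda(\tsw)\;\le\;m\,\lambda(\tsb).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:gap} and Lemma~\ref{lem:parseval},
\[
\Dsb(g)\;=\;\frac1m\sum_{e\in E}\E(g-g_{E\setminus e})^2
\;=\;\frac1m\sum_{e\in E}\,\sum_{S\ni e}a(S)
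\;=\;\sum_{S\ne\varnothing}\frac{|S|}m\,a(S).
\]
Since $1\le|S|\le m$, comparison with \eqref{eq:DSW} gives $\Dsb(g)\le\Dsw(g)\le m\,\Dsb(g)$. Both chains have stationary law $\mu$, so \eqref{eq:gap} completes the proof.
\end{proof}

\section{Rapid mixing in two dimensions}

\subsection{Dynamics on planar graphs}

Let $G$ be connected and embedded in the plane. Its dual $G^\dag$ has a vertex in each face and an edge $e^\dag$ across each $e\in E$. For $A\subset E$ put $A^\dag=\{e^\dag:e\notin A\}$. The components of $A^\dag$ correspond to the faces of $(V,A)$, so Euler's formula reads $c(A)=c(A^\dag)+n-|A|-1$ (see \cite[Section~6.1]{G}). As $|A|=m-|A^\dag|$, it follows that
\[
\mu(A)\;\propto\;\Bigl(\frac{q(1-p)}p\Bigr)^{|A^\dag|}q^{c(A^\dag)} .
\]
Hence $A^\dag$ has the random-cluster law on $G^\dag$ with the same $q$ and with the parameter $p^*=1-e^{-\beta^*}$ given by
\begin{equation}\label{eq:dual}
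1-p^*=\frac p{p+q(1-p)},\qquad\text{that is,}\qquad(e^\beta-1)(e^{\beta^*}-1)=q .
\end{equation}
This is the \emph{dual model}, and we mark its chains with a dagger.

\begin{theorem}\label{th:dual}
On a connected planar graph with $m$ edges,
\[
\lambda(\tsb^\dag)\le q\,\lambda(\tsb)
\qquad\text{and}\qquad
\lambda(\tsw^\dag)\le qm\,\lambda(\tsb)\le qm\,\lambda(\tsw).
\]
The same holds with the primal and dual chains exchanged.
\end{theorem}

\begin{proof}
Identify $A^\dag$ with $A$. Then $P=\tsb$ and $P=\tsb^\dag$ are both reversible for $\mu$ and change at most one edge per step, so their Dirichlet forms are
\[
\sum_{A\subset E}\,\sum_{e\notin A}\mu(A)\,P(A,A\cup e)\,\bigl(g(A\cup e)-g(A)\bigr)^2 .
\]
Let $e\notin A$. By \eqref{eq:SB}, $m\,\tsb(A,A\cup e)$ equals $p$ or $p/q$. For the dual chain this move deletes $e^\dag$ from $A^\dag$, so \eqref{eq:SB} gives $m\,\tsb^\dag(A,A\cup e)=1-p^*$, which lies in $[p/q,\,p]$ by \eqref{eq:dual}. The two forms, and hence the two gaps, are therefore within a factor $q$ of each other. The remaining inequalities follow from Theorem~\ref{th:bond}, applied to $G$ and to $G^\dag$.
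\end{proof}

\subsection{Rapid mixing on the square lattice}

\begin{theorem}\label{th:square}
Let $G=\Z_L^2$ with $L\ge2$, and let $n=L^2$. There are constants $c_\beta=c_\beta(q)>0$, $c'>0$ and $C<\infty$, independent of $L$, such that
\begin{itemize}
\item $\lambda(\sw)\ge c_\beta$ and $\lambda(\tsb)\ge c_\beta/n$ \quad for $\beta<\beta_c(q)$,
\item $\lambda(\sw)\ge\lambda(\tsb)\ge c_\beta/n$ \quad for $\beta>\beta_c(q)$,
\item $\lambda(\sw)\ge\lambda(\tsb)\ge c'n^{-C}$ \quad for $q=2$ and $\beta=\beta_c(2)$.
\end{itemize}
In particular, \eqref{eq:U} holds.
\end{theorem}

\begin{proof}
Note that $m\le2n$. Theorem~\ref{th:bond}, and Theorem~\ref{th:spin} with $W=\varnothing$ and $\Delta=4$, give $\lambda(\sw)\ge\lambda(\tsb)$ and
\[
2n\,\lambda(\tsb)\;\ge\;\lambda(\sw)\;\ge\;\tfrac13e^{-4\beta}\,\gamma_L^{\rm free}(\beta).
\]
With Theorem~\ref{th:input} this proves the first and third statements.

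Now let $\beta>\beta_c(q)$. Then $e^\beta-1>\sqrt q$, so $\beta^*<\beta_c(q)$ by \eqref{eq:dual}. The dual graph consists of a copy of $\Z_{L-1}^2$ and a vertex $w$ in the outer face. Each vertex of the copy has one edge to $w$ for each of its lattice neighbors outside the copy. So every vertex except $w$ has degree $4$, and pinning $w$ to color $1$ gives the Potts model on $\Z_{L-1}^2$ with constant boundary condition $1$. Theorem~\ref{th:dual}, and Theorem~\ref{th:spin} for the dual model with $W=\{w\}$, yield
\[
2qn\,\lambda(\tsb)\;\ge\;\lambda(\tsw^\dag)\;\ge\;\tfrac13e^{-4\beta^*}\,\gamma^1_{L-1}(\beta^*).
\]
By Theorem~\ref{th:input}(i) the right-hand side is bounded away from zero uniformly in $L$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A} K.~S. Alexander, \emph{On weak mixing in lattice models}, Probab. Theory Related Fields 110 (1998), 441--471.

\bibitem{BDC} V. Beffara and H. Duminil-Copin, \emph{The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$}, Probab. Theory Related Fields 153 (2012), 511--542.

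\bibitem{BCPSV} A. Blanca, P. Caputo, D. Parisi, A. Sinclair and E. Vigoda, \emph{Entropy decay in the Swendsen--Wang dynamics on $\Z^d$}, Ann. Appl. Probab. 32 (2022); arXiv:2007.06931.

\bibitem{BCSV} A. Blanca, P. Caputo, A. Sinclair and E. Vigoda, \emph{Spatial mixing and non-local Markov chains}, Random Structures Algorithms 55 (2019); arXiv:1708.01513.

\bibitem{BGPZ} A. Blanca, R. Gheissari, H. Park and X. Zhang, \emph{Rapid mixing of Potts Glauber dynamics throughout uniqueness}, arXiv:2610.42059 (2026).

\bibitem{BS} A. Blanca and A. Sinclair, \emph{Random-cluster dynamics in $\Z^2$}, Probab. Theory Related Fields 168 (2017), 821--847.

\bibitem{ES} R.~G. Edwards and A.~D. Sokal, \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D 38 (1988), 2009--2012.

\bibitem{EfS} B. Efron and C. Stein, \emph{The jackknife estimate of variance}, Ann. Statist. 9 (1981), 586--596.

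\bibitem{G} G. Grimmett, \emph{The Random-Cluster Model}, Springer, Berlin, 2006.

\bibitem{GJ} H. Guo and M. Jerrum, \emph{Random cluster dynamics for the Ising model is rapidly mixing}, Ann. Appl. Probab. 28 (2018), 1292--1313.

\bibitem{LWK} J.~S. Liu, W.~H. Wong and A. Kong, \emph{Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes}, Biometrika 81 (1994), 27--40.

\bibitem{LS} E. Lubetzky and A. Sly, \emph{Critical Ising on the square lattice mixes in polynomial time}, Comm. Math. Phys. 313 (2012), 815--836; arXiv:1001.1613.

\bibitem{MB} M. Madiman and A. Barron, \emph{Generalized entropy power inequalities and monotonicity properties of information}, IEEE Trans. Inform. Theory 53 (2007), 2317--2329.

\bibitem{MOS} F. Martinelli, E. Olivieri and R.~H. Schonmann, \emph{For 2-D lattice spin systems weak mixing implies strong mixing}, Comm. Math. Phys. 165 (1994), 33--47.

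\bibitem{SW} R.~H. Swendsen and J.-S. Wang, \emph{Nonuniversal critical dynamics in Monte Carlo simulations}, Phys. Rev. Lett. 58 (1987), 86--88.

\bibitem{U} M. Ullrich, \emph{Rapid mixing of Swendsen--Wang dynamics in two dimensions}, Dissertationes Math. 502 (2014); arXiv:1212.4908.

\end{thebibliography}

\end{document}
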